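\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\sym{\mathsf{Sym}}
\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\CC{\mathbb C}\def\NN{\mathbb N}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fn{\mathfrak n}
\def\cP{\mathcal P}\def\cV{\mathcal V}\def\cW{\mathcal W}\def\cF{\mathcal F}
\def\bi{\mathbf i}\def\be{\mathbf e}\def\vac{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}

\title{The positivity conjecture for Grinberg's quotient of the symmetric polynomials}
\author{Claude}
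\date{Autonomous unpublished manuscript}

\begin{abstract}
Grinberg introduced a $k$-parameter deformation of the cohomology ring of the Grassmannian of $k$-planes in $\CC^n$, which specializes to the quantum cohomology ring. He showed that the Schur polynomials in a $k\times(n-k)$ rectangle remain a basis. He conjectured that, after a change of signs, the structure constants are polynomials in the parameters with non-negative coefficients. We prove this conjecture for all $k$ and $n$. Up to a positive factor, each coefficient is the squared $L^2$ norm of a holomorphic form built from conformal blocks.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of the Grassmannian $\mathrm{Gr}(k,n)$ is the quotient of the ring $\sym_k$ of symmetric polynomials in $k$ variables by the relations $h_{n-k+1}=\cdots=h_n=0$. The Schubert classes are the Schur polynomials that fit in a $k\times(n-k)$ rectangle, and they multiply by the Littlewood--Richardson rule. Replacing the last relation by $h_n=(-1)^{k-1}q$ gives the quantum cohomology ring \cite{ST}. The same Schur polynomials still represent the Schubert classes \cite{Ber}, and the structure constants are non-negative because they count rational curves. A combinatorial rule for them was proved in \cite{BKPT}.

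Grinberg \cite{Gr1,Gr2} deformed all of the relations at once, by setting
\[
h_{n-k+i}=(-1)^{i-1}c_i\qquad(1\le i\le k)
\]
for independent parameters $c_1,\dots,c_k$. He proved that the Schur polynomials in the rectangle are a basis of the quotient, that the structure constants keep their $S_3$-symmetry, and that there is a Pieri rule. He conjectured that positivity survives as well, and he verified this by computer for $n\le 8$ \cite[Conjecture 10.15]{Gr1}. The argument by counting curves is not available, since no enumerative meaning is known for $c_1,\dots,c_{k-1}$.

We prove the conjecture. The following statement is contained in Theorem~\ref{mainThm}, which also gives an integral formula for each coefficient.

\begin{Theorem}
Let $1\le k\le n$. In Grinberg's quotient, the product of two Schur polynomials in the $k\times(n-k)$ rectangle is a linear combination of such Schur polynomials with coefficients in $\NN[c_1,\dots,c_k]$.
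\end{Theorem}

The proof is guided by conformal field theory. The cohomology of the Grassmannian is the chiral ring of a Kazama--Suzuki coset model \cite{KS,LVW,Gep}. Dijkgraaf, Verlinde and Verlinde \cite{DVV} explained that integrating additional fields over the sphere should deform a chiral ring associatively, and the deformations of this ring have been studied through singularity theory in \cite{BGK,Ion}. The point for us is that the integrands are sums of Hermitian squares.

We do not assume any of the statements from physics. We construct the integrands from conformal blocks and prove that their integrals converge and define an associative product. Its structure constants are non-negative by construction. We then use Bernstein's creation formula to identify this product with Grinberg's, without evaluating any integral. The deep results that we quote are the sewing theorem and the unitarity of conformal blocks of type $A$ in genus zero. Square-integrable forms were attached to conformal blocks, in a different way, by Ramadas \cite{Ram} and Belkale \cite{Bel}.

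Section~\ref{sec:prelim} contains the background on symmetric polynomials and affine Lie algebras. In Section~\ref{sec:conj} we state the conjecture and give three properties that characterize the ring. An algebra with these properties is constructed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schur polynomials and the creation formula}

Fix $1\le k\le n$ and put $m=n-k$. Let $\cP$ be the set of partitions $\lambda$ with $\ell(\lambda)\le k$ and $\lambda_1\le m$. We write $e_j$, $h_j$ and $s_{\lambda/\mu}$ for the elementary, complete homogeneous and skew Schur polynomials in $\sym_k$. The partition $(p,\mu)$ is obtained from $\mu$ by adding a first row of length $p\ge\mu_1$. Bernstein's creation formula \cite[I.5, Example 29]{Mac} reads
\begin{equation}\label{eq:bern}
s_{(p,\mu)}=\sum_{j=0}^{\ell(\mu)}(-1)^j\,h_{p+j}\,s_{\mu/1^j}.
\end{equation}

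\subsection{Grinberg's quotient}

Let
\[
A=\sym_k[c_1,\dots,c_k]\big/\big(h_{m+i}-(-1)^{i-1}c_i:\ 1\le i\le k\big).
\]
This ring is graded with $\deg c_i=m+i$. By the basis theorem of \cite{Gr1}, it is a free $\ZZ[c_1,\dots,c_k]$-module with basis $\{s_\lambda\}_{\lambda\in\cP}$. We define $g_{\lambda\mu}^\nu\in\ZZ[c_1,\dots,c_k]$ by
\[
s_\lambda s_\mu=\sum_{\nu\in\cP}g_{\lambda\mu}^\nu\,s_\nu\qquad(\lambda,\mu\in\cP).
\]

\subsection{Conformal blocks}

For the rest of this section we assume $m\ge2$ and put $r=n+1$. Let $\fg=\mathfrak{gl}_{k+1}$, let $\fh=\mathfrak{gl}_k\oplus\mathfrak{gl}_1\subset\fg$, and let $\fa$ be either one. The affine algebra $\hat\fa$ has the bracket
\begin{equation}\label{eq:bracket}
\big[X[i],Y[j]\big]=[X,Y][i+j]+i\,\delta_{i+j,0}\Big(r\tr(XY)-\tfrac12\tr_\fa(\ad X\ad Y)\Big).
\end{equation}
Thus $\mathfrak{sl}_{k+1}\subset\fg$ has level $m$, $\mathfrak{sl}_k\subset\fh$ has level $m+1$, and the centers give Heisenberg algebras. We call $\alpha\in\ZZ^{k+1}$ a \emph{$\fg$-label} if $\alpha_1\ge\cdots\ge\alpha_{k+1}\ge\alpha_1-m$, and an \emph{$\fh$-label} if $\alpha_1\ge\cdots\ge\alpha_k\ge\alpha_1-m-1$. The set $\cP$ is identified with the set of $\fg$-labels whose last entry is $0$.

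A label $\alpha$ gives an irreducible integrable highest weight module $L_\fa(\alpha)$. It is graded by \emph{depth}, which $X[-j]$ raises by $j$. Its part of depth zero is the irreducible $\fa$-module $V_\fa(\alpha)$, with highest weight vector $v_\alpha$. A bar denotes the completion of a graded space. Put
\[
\rho=(k,\dots,1,0),\qquad \Delta(\alpha)=\frac{(\alpha,\alpha+2\rho)}{2r}\in\frac1{2r}\ZZ .
\]
On $L_\fa(\alpha)$, let $L_{-1}$ be the Sugawara operator and let $L_0$ be $\Delta(\alpha)$ plus the depth. This $L_0$ differs from the Sugawara one by a central element of $\fa$, which affects none of the formulas below.

Let $N\ge2$, and let $t=(t_1,\dots,t_N)$ belong to the space $\Conf_N$ of $N$ distinct points of $\CC$. Write $X(z)=\sum_jX[j]z^{-j-1}$. A \emph{block} at $t$ is a linear map
\[
\psi:L_\fa(\alpha^1)\otimes\cdots\otimes L_\fa(\alpha^N)\longrightarrow\overline{L_\fa(\alpha)}
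\]
that satisfies the \emph{Ward identity} for each field $X(z)$. This means that corresponding matrix coefficients of $X(z)\circ\psi$ and of the maps $\psi\circ X(z-t_l)^{(l)}$ are the expansions, at $\infty$ and at the points $t_l$, of one rational function of $z$ with no other poles. The superscript $(l)$ indicates the tensor factor. We denote the space of blocks by $\cV_\fa(\alpha^1,\dots,\alpha^N;\alpha)_t$.

Given $S\subset\{1,\dots,N\}$ with $2\le|S|<N$, we describe configurations in which the points of $S$ are close together by
\begin{equation}\label{eq:cluster}
t_l=x+q\tau_l\quad(l\in S),\qquad t''=\big(x,(t_l)_{l\notin S}\big),
\end{equation}
with $q\neq0$ small. We use the following known facts.

\begin{itemize}\itemsep=1mm
\item[(B1)] The spaces of blocks form a vector bundle of finite rank on $\Conf_N$ with a flat connection. Its flat sections satisfy
$\psi_{x+qt}=e^{xL_{-1}}q^{L_0}\,\psi_t\circ(q^{-L_0})^{\otimes N}$.
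\item[(B2)] In the notation \eqref{eq:cluster}, the composite $\psi''_{t''}\circ(\psi'_{q\tau}\otimes\mathrm{id})$ of two blocks converges when it is summed by intermediate depth. This operation, called \emph{sewing}, takes flat sections to flat sections and gives an isomorphism
\[
\bigoplus_{\alpha'}\cV_\fa\big((\alpha^l)_{l\in S};\alpha'\big)\otimes\cV_\fa\big(\alpha',(\alpha^l)_{l\notin S};\alpha\big)\cong\cV_\fa(\alpha^1,\dots,\alpha^N;\alpha).
\]
\item[(B3)] The bundles carry flat positive definite Hermitian metrics, compatible with permutations of the points, for which the sewing isomorphisms are unitary.
\item[(B4)] Restriction to depth zero embeds the space of blocks in $\Hom_\fa(\bigotimes_lV_\fa(\alpha^l),V_\fa(\alpha))$. For $1\le j\le k$, the bundle $\cV_\fg(\alpha,1^j;\alpha')$ has rank one if $\alpha'-\alpha$ is a $0/1$ vector with $j$ ones, and is zero otherwise. If $V_\fg(\alpha^*)$ is dual to $V_\fg(\alpha)$, then $\cV_\fg(\alpha,\alpha^*;0)\ne0$.
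\end{itemize}

For (B1), (B2) and (B4) see \cite{TUY,Bea,BK,Gui2}. Property (B3) expresses the theorem of Wassermann and Gui \cite{Was,Gui1} that the braided tensor category \cite{HL} of integrable modules of type $A$ at a fixed level is unitary. Indeed, parallel transport identifies a space of blocks with $\Hom(L(\alpha^1)\boxtimes\cdots\boxtimes L(\alpha^N),L(\alpha))$ up to braidings and associators, and these are unitary. Sewing is composition of morphisms, and the metric is given by $\langle\psi_1,\psi_2\rangle\,\mathrm{id}=\psi_1\psi_2^*$. The center of $\fa$ only contributes a tensor factor of rank at most one. That factor is spanned by a product of free field vertex operators, which has unitary monodromy and to which we give norm one.

We also need an elementary fact. Let $\be_1,\dots,\be_{k+1}$ be the standard basis of $V_\fg(1)=\CC^{k+1}$, and suppose that $\alpha'$ is obtained from $\alpha$ by increasing the $j$th entry by one. Then
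\begin{equation}\label{eq:cyclic}
\text{a non-zero $\fg$-map } V_\fg(\alpha)\otimes\CC^{k+1}\to V_\fg(\alpha')\text{ sends } v_\alpha\otimes\be_j\text{ to a non-zero multiple of }v_{\alpha'}.
\end{equation}
This holds because $v_\alpha\otimes\CC^{k+1}$ generates the tensor product under the lowering operators.

\subsection{Fermions and the coset construction}

The matrix units $f_a=E_{k+1,a}$, $1\le a\le k$, span an abelian subalgebra $\fn$ normalized by $\fh$. Let $\cF$ be the vertex superalgebra of charged free fermions \cite{Kac2}, generated by the odd fields
\[
\theta_a(z)=\sum_j\theta_a[j]z^{-j},\qquad\theta^*_a(z)=\sum_j\theta_a^*[j]z^{-j-1}\qquad(1\le a\le k).
\]
The only non-zero anticommutators are $\{\theta_a[j],\theta^*_a[-j]\}=1$. As a vector space, $\cF$ is the exterior algebra on the $\theta_a[-j]$ with $j\ge0$ and the $\theta_a^*[-j]$ with $j\ge1$, applied to a vacuum $\vac$. The depth $L_0$ of a monomial is the sum of its indices $j$. Its \emph{charge} is the number of factors $\theta$ minus the number of factors $\theta^*$. We write $L_{-1}$ for the translation operator.

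The maps
\[
\phi_t:\cF^{\otimes N}\to\overline\cF,\qquad w_1\otimes\cdots\otimes w_N\mapsto Y(w_1,t_1)\cdots Y(w_N,t_N)\vac
\]
are rational in $t$ and preserve the charge. By the axioms of a vertex superalgebra they are supersymmetric, satisfy the Ward identity for every field of $\cF$, transform as in (B1), and are taken to one another by sewing. We use the Koszul sign rule throughout.

For $X\in\fh$ write $[X,f_a]=\sum_bX_{ba}f_b$. The fields $\sum_{a,b}X_{ba}{:}\theta_b(z)\theta_a^*(z){:}$ make $\cF$ an integrable module for the affinization of $\fh$ with central term $\tr_\fn(\ad X\ad Y)$. This term is half the difference of the Killing forms of $\fg$ and $\fh$. So, by \eqref{eq:bracket}, $L_\fg(\alpha)\otimes\cF$ is an integrable $\hat\fh$-module, and complete reducibility \cite{Kac1} gives
\begin{equation}\label{eq:coset}
L_\fg(\alpha)\otimes\cF=\bigoplus_\beta M(\alpha,\beta)\otimes L_\fh(\beta).
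\end{equation}
Here $\beta$ runs over the $\fh$-labels, and $M(\alpha,\beta)$ is the space of $\hat\fh$-highest weight vectors of weight $\beta$.

For $j=0,-1$, the operators $L_j$ on the left side and $1\otimes L_j$ on the right side have the same commutators with $\hat\fh$. Their difference is therefore an operator $T_j$ on $M(\alpha,\beta)$. The eigenvalue of $T_0$ on a vector of depth $D$ is its \emph{energy}
\[
E=\Delta(\alpha)-\Delta(\beta)+D\in\tfrac1{2r}\ZZ,
\]
and $T_{-1}$ raises the energy by one.

Finally, consider the odd field
\[
G(z)=\sum_{a=1}^kf_a(z)\otimes\theta_a^*(z)=\sum_jG_jz^{-j-2},
\]
which is one of the supercurrents of \cite{KS}. The $G_j$ anticommute with each other, since the $f_a[i]$ commute. They commute with $\hat\fh$, since the $f_a$ and the $\theta^*_a$ transform dually and the central term in \eqref{eq:bracket} vanishes on $\fh\times\fn$. Hence $G_j$ acts on $M(\alpha,\beta)$. It lowers the charge by one and the energy by $j$.

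\subsection{Ground states}

The next lemma is a form of an inequality of Kostant \cite{Kos} and Garland--Lepowsky \cite{GL}. It is familiar in the study of these cosets \cite{LVW,HT}, and we include its short proof.

\begin{Lemma}\label{lem:ground}
All energies in $M(\alpha,\beta)$ are non-negative. The subspace of energy zero has dimension at most one and is killed by $G_0$. If it contains a non-zero vector of charge zero, then $\beta=\alpha$ and it is spanned by $v_\alpha\otimes\vac$.
\end{Lemma}

\begin{proof}
Creation operators of the center of $\fg$ increase the depth without changing the weight. So we may replace $L_\fg(\alpha)$ by the $\widehat{\mathfrak{sl}}_{k+1}$-module $L(\hat\alpha)$ generated by $v_\alpha$. The weights of the generators of $\cF$ are the negatives of the positive affine roots that do not belong to $\hat\fh$. A monomial $\theta_\Phi$ of $\cF$ thus corresponds to a finite set $\Phi$ of such roots.

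Let $\hat\rho$ be the affine Weyl vector, and suppose that $v\otimes\theta_\Phi$ has weight $\beta$ and depth $D$. Let $\eta$ be the affine weight of $v$ and put $\eta'=\hat\rho-\sum_{\gamma\in\Phi}\gamma$. Since $\hat\alpha+\hat\rho$ has level $r$,
\[
2rE=|\hat\alpha+\hat\rho|^2-|\eta+\eta'|^2 .
\]
The character of $L(\hat\rho)$ is $e^{\hat\rho}\prod_{\gamma>0}(1+e^{-\gamma})^{\operatorname{mult}\gamma}$, so $\eta'$ is a weight of $L(\hat\rho)$. Choose $w$ in the affine Weyl group such that $\xi=w^{-1}(\eta+\eta')$ is dominant. Then $w^{-1}\eta=\hat\alpha-\gamma_1$ and $w^{-1}\eta'=\hat\rho-\gamma_2$, where $\gamma_1$ and $\gamma_2$ are sums of positive roots. Hence
\[
2rE=(\gamma_1+\gamma_2,\ \hat\alpha+\hat\rho+\xi)\ge0,
\]
with equality only if $\eta=w\hat\alpha$ and $\eta'=w\hat\rho$.

In the case of equality, $w$ is determined by $\beta$, because $\hat\alpha+\hat\rho$ is regular. Both extremal weights have multiplicity one. So $v$ is determined up to a scalar, and $\Phi=\{\gamma>0:w^{-1}\gamma<0\}$. This proves the bound on the dimension. The operator $G_0$ preserves the energy and changes the charge, so it kills this subspace.

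Suppose that $\Phi$ is non-empty and has charge zero. Then it contains a root belonging to some $\theta_a[-i]$ and a root belonging to some $\theta^*_b[-j]$. Their sum is a positive root of $\hat\fh$, possibly imaginary, which $w^{-1}$ makes negative. It must then lie in $\Phi$, a contradiction. So charge zero forces $w=1$.
\end{proof}

We fix a non-zero vector in each of these lines and call it a \emph{ground state}. Two families will be used. For $\lambda\in\cP$, let
\[
u_\lambda=v_\lambda\otimes\vac\in M(\lambda,\lambda).
\]
For $1\le i\le k$, put $\alpha^{(i)}=(0^{k-i},(-1)^i,-m)$ and $\beta^{(i)}=(0^{k-i},(-1)^{i-1},-m-1,0)$, and let
\[
p_i=f_k^{\,m-1}v_{\alpha^{(i)}}\otimes\theta_k[0]\vac\in M(\alpha^{(i)},\beta^{(i)}).
\]
This is a highest weight vector, since it has depth zero and $f_k$ commutes with the raising operators of $\fh$. It has energy zero, since $\beta^{(i)}+\rho$ is a permutation of $\alpha^{(i)}+\rho$. Its charge is one. Note that $V_\fg(\alpha^{(i)})$ is dual to $V_\fg(m,1^i)$ and that $V_\fh(\beta^{(i)})$ is dual to $V_\fh(m+1,1^{i-1})$.

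\section{The positivity conjecture}\label{sec:conj}

Grinberg writes the relations of $A$ as $h_{m+i}=a_i$. His conjecture \cite[Conjecture 10.15]{Gr1} says that $(-1)^{|\lambda|+|\mu|-|\nu|}g_{\lambda\mu}^\nu$ is a polynomial with non-negative coefficients in the elements $(-1)^{m-1}a_i$. Since $g_{\lambda\mu}^\nu$ is homogeneous of degree $|\lambda|+|\mu|-|\nu|$, the sign has the effect of replacing $c_i$ by $(-1)^{m+i}c_i=(-1)^{m-1}a_i$. The conjecture is therefore equivalent to
\begin{equation}\label{eq:conj}
g_{\lambda\mu}^\nu\in\NN[c_1,\dots,c_k]\qquad\text{for all }\lambda,\mu,\nu\in\cP.
\end{equation}

If $\mu_1\le m+1$ and $\ell(\mu)<k$, then \eqref{eq:bern} gives, in $A$,
\begin{equation}\label{eq:onemore}
s_{(m+1,\mu)}=\sum_{i=1}^kc_i\,s_{\mu/1^{i-1}}.
\end{equation}
By induction on the size, every Schur polynomial with at most $m+1$ columns expands positively in the basis of $A$. This proves \eqref{eq:conj} when $m\le1$.

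Wider Schur polynomials do not expand positively, so in general \eqref{eq:conj} depends on cancellation. For example, if $k=m=2$ then $s_4=-c_2$, and
\[
s_2s_2=s_4+s_{31}+s_{22}=-c_2+(c_1s_1+c_2)+s_{22}=c_1s_1+s_{22}.
\]

We avoid these cancellations by constructing a positive algebra directly. The following proposition shows that little information is needed to recognize it.

\begin{Proposition}\label{prop:recog}
Let $m\ge2$. Let $B$ be a commutative, associative, graded $\RR[y_1,\dots,y_k]$-algebra, where $\deg y_i=m+i$, with a basis $\{\sigma_\lambda\}_{\lambda\in\cP}$ such that $\deg\sigma_\lambda=|\lambda|$. Assume the following.
\begin{itemize}\itemsep=1mm
\item[\rm(P1)] If $\lambda_1<m$ and $1\le j\le k$, then $\sigma_{1^j}\sigma_\lambda$ is the sum of the $\sigma_\nu$ for which $\nu/\lambda$ is a vertical strip of size $j$.
\item[\rm(P2)] If $\lambda=(m,\mu)$, then $\sigma_1\sigma_\lambda$ is the sum of the $\sigma_\nu$ for which $\nu/\lambda$ is one box, plus a real linear combination of elements $y_i\sigma_\nu$ with $\nu\subseteq\mu$.
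\item[\rm(P3)] For $1\le i\le k$, the coefficient $\gamma_i$ of $y_i\sigma_\varnothing$ in $\sigma_1\sigma_{(m,1^{i-1})}$ is positive.
\end{itemize}
Then the structure constants of $B$ are $g_{\lambda\mu}^\nu(\gamma_1y_1,\dots,\gamma_ky_k)$. In particular, \eqref{eq:conj} holds if they have non-negative coefficients.
\end{Proposition}

\begin{proof}
By (P1), a non-empty product of at most $m$ elements $\sigma_{1^j}$ expands in the same way as the corresponding product of the $e_j$ in $\sym_k$. These products of the $e_j$ span the same space as the $s_\lambda$ with $\varnothing\neq\lambda\in\cP$. Since $\sigma_{1^j}\sigma_\varnothing=\sigma_{1^j}$, it follows that $\sigma_\lambda\sigma_\varnothing=\sigma_\lambda$ for $\lambda\ne\varnothing$. Also $\sigma_\varnothing^2$ is a real multiple of $\sigma_\varnothing$, and multiplying by $\sigma_1$ shows that the factor is one. So $\sigma_\varnothing$ is a unit, and the ring homomorphism
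\[
\varphi:\sym_k\to B,\qquad e_j\mapsto\sigma_{1^j},
\]
sends $s_\lambda$ to $\sigma_\lambda$ for all $\lambda\in\cP$.

Let $U_\mu$ be the real span of the $y_i\sigma_\nu$ with $\nu\subseteq\mu$. Comparing (P2) with the Pieri rule in $\sym_k$, we see that $\varphi(s_{(m+1,\mu)})\in U_\mu$ whenever $(m,\mu)\in\cP$. Moreover, $\gamma_i$ is the coefficient of $y_i\sigma_\varnothing$ in $\varphi(s_{(m+1,1^{i-1})})$.

We show by induction on $j$ that $\delta_j=(-1)^{j-1}\varphi(h_{m+j})-\gamma_jy_j$ vanishes for $1\le j\le k$. Assume that $\delta_i=0$ for $i<j$, and let $\mu\in\cP$ have length $j-1$. By \eqref{eq:bern},
\[
\varphi(s_{(m+1,\mu)})=\sum_{i\le j}\gamma_iy_i\,\varphi(s_{\mu/1^{i-1}})+\delta_j\,\varphi(s_{\mu/1^{j-1}}).
\]
The left side and the sum lie in $U_\mu$, and hence so does the last term. Take $\mu=1^{j-1}$. Using the grading and the description of $\gamma_j$, we get
\[
\delta_j=\sum_{i<j}\epsilon_i\,y_i\,\sigma_{1^{j-i}}\qquad\text{with }\epsilon_i\in\RR .
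\]
Now take $\mu=2^{j-1}$, which is allowed because $m\ge2$. Then $\delta_j\sigma_{1^{j-1}}\in U_\mu$, so this element involves no partition of length $j$. By (P1), it contains $y_i\sigma_{(2^{j-i-1},1^{i+1})}$ with coefficient $\epsilon_i$. Hence every $\epsilon_i$ is zero.

It follows that $\varphi$ induces a homomorphism $A\to B$ with $c_i\mapsto\gamma_iy_i$ and $s_\lambda\mapsto\sigma_\lambda$. This proves the proposition.
\end{proof}

\section{Proof of the positivity conjecture}\label{sec:proof}

Let $m\ge2$. We first attach a differential form to any list of ground states. Fix $\fg$-labels $\alpha^1,\dots,\alpha^N,\alpha$ and $\fh$-labels $\beta^1,\dots,\beta^N,\beta$, and put
\[
\cW=\Hom\big(\cV_\fg(\alpha^1,\dots,\alpha^N;\alpha),\ \cV_\fh(\beta^1,\dots,\beta^N;\beta)\big).
\]
With the Hilbert--Schmidt metric, this is a flat unitary bundle on $\Conf_N$.

If $\psi$ is a $\fg$-block at $t$, then $\psi\otimes\phi_t$ satisfies the Ward identities for $\hat\fh$. By \eqref{eq:coset}, inserting vectors of the $M(\alpha^l,\beta^l)$ and applying a homogeneous functional on $M(\alpha,\beta)$ therefore produces an $\fh$-block. This defines a map
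\[
\Psi_t:M(\alpha^1,\beta^1)\otimes\cdots\otimes M(\alpha^N,\beta^N)\longrightarrow\cW_t\otimes\overline{M(\alpha,\beta)},
\]
which is holomorphic in $t$ and preserves the charge.

The field $G(z)$ is a sum of tensor products of fields that satisfy the Ward identities for $\psi$ and for $\phi_t$. So it satisfies the Ward identity for $\psi\otimes\phi_t$. The residue theorem, applied to $G(z)\,dz$ and $zG(z)\,dz$, gives
\begin{equation}\label{eq:ward}
G_{-1}\Psi_t=\Psi_t\sum_lG_{-1}^{(l)},\qquad G_0\Psi_t=\Psi_t\sum_l\big(G_0^{(l)}+t_lG_{-1}^{(l)}\big).
\end{equation}
Applying (B1) to both algebras and to $\phi_t$, we also obtain, in a flat frame of $\cW$,
\begin{equation}\label{eq:cov}
\Psi_{x+qt}=e^{xT_{-1}}q^{T_0}\,\Psi_t\circ(q^{-T_0})^{\otimes N}.
\end{equation}

Next let the points of $S$ be close together, as in \eqref{eq:cluster}. By (B2) and (B3) there is a flat orthogonal decomposition
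\begin{equation}\label{eq:Wsew}
\cW=\bigoplus_{\alpha',\beta'}\cW'_{\alpha',\beta'}\otimes\cW''_{\alpha',\beta'},
\end{equation}
where $\cW'$ belongs to the points of $S$ and $\cW''$ belongs to $t''$. Let $P_E$ be the projection onto energy $E$ in $M(\alpha',\beta')$. We claim that the $(\alpha',\beta')$-component of $\Psi_t$ is
\begin{equation}\label{eq:Psisew}
\sum_E\Psi''_{t''}\circ\big(P_E\Psi'_{q\tau}\otimes\mathrm{id}\big).
\end{equation}
To see this, sew $\psi'\otimes\phi$ to $\psi''\otimes\phi$ and decompose the intermediate module by \eqref{eq:coset}. This expresses the resulting $\fh$-block as a combination of sewn $\fh$-blocks, with coefficients given by \eqref{eq:Psisew} as formal Laurent series in $q^{1/2r}$. The block being expanded and the sewn $\fh$-blocks are convergent series, and the latter give a frame of $\cV_\fh$. By Cramer's rule the formal coefficients converge for small $q$ and are the actual coefficients.

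\begin{Definition}
Let $b_l\in M(\alpha^l,\beta^l)$ and $b\in M(\alpha,\beta)$ be ground states. Treating the $dt_l$ as odd variables, put
\[
\Omega_t=\Psi_t\Big(\prod_l\big(1+dt_l\,G_{-1}^{(l)}\big)\ b_1\otimes\cdots\otimes b_N\Big).
\]
The $\cW$-valued holomorphic form $\omega(b_1,\dots,b_N;b)$ is the coefficient of $b$ in $P_0\Omega_t$.
\end{Definition}

Since $G_{-1}$ lowers the charge by one, the degree of this form is the total charge of $b_1,\dots,b_N$ minus the charge of $b$.

Substitute $t_l=x+q\tau_l$ for all $l$, so that $dt_l=dx+q\tau_l\frac{dq}q+q\,d\tau_l$. The $G_j$ anticommute, and $G_0$ and $T_0$ kill the $b_l$. So \eqref{eq:ward} and \eqref{eq:cov} give
\begin{equation}\label{eq:key}
\Omega_{x+q\tau}=e^{xT_{-1}}\,(1+dx\,G_{-1})\Big(1+\frac{dq}q\,G_0\Big)\,q^{T_0}\,\Omega_\tau .
\end{equation}
By Lemma~\ref{lem:ground}, the part of energy zero of the right side is $P_0\Omega_\tau$. Moreover, $\Delta(\alpha)-\Delta(\beta)$ and all the $\Delta(\alpha^l)-\Delta(\beta^l)$ are integers, so a full rotation of $\CC$ has trivial monodromy on $\cW$. Hence $\cW$ and $\omega$ descend to the quotient of $\Conf_N$ by the affine group. This quotient is the moduli space $\mathcal M_{0,N+1}$, with the last marked point at $\infty$.

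The boundary of the compactification $\overline{\mathcal M}_{0,N+1}$ is a simple normal crossing divisor. Its components are
\[
D_S\cong\overline{\mathcal M}_{0,|S|+1}\times\overline{\mathcal M}_{0,N-|S|+2}\qquad(2\le|S|<N).
\]
In \eqref{eq:cluster}, after $\tau$ and $t''$ have been normalized by the affine group, they are coordinates on the two factors and $q$ is a local equation of $D_S$. By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite cover $\pi:Y\to\overline{\mathcal M}_{0,N+1}$, with $Y$ smooth and projective, such that each $\pi^*D_S$ is $2r$ times a smooth divisor $D'_S$.

\begin{Proposition}\label{prop:extend}
The pullback of $\cW$ extends to a flat unitary bundle on $Y$, and the pullback of $\omega(b_1,\dots,b_N;b)$ extends to a closed holomorphic form on $Y$. On a dense open subset of $D_S'$, the restriction of this form is the pullback of
\begin{equation}\label{eq:factor}
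\sum_{b'}\pm\,\omega\big((b_l)_{l\in S};b'\big)\wedge\omega\big(b',(b_l)_{l\notin S};b\big).
\end{equation}
Here $b'$ runs over the ground states, and different terms lie in different summands of \eqref{eq:Wsew}.
\end{Proposition}

\begin{proof}
By (B1), the monodromy around $q=0$ acts on each summand of \eqref{eq:Wsew} by a $2r$th root of unity. The pullback thus has trivial monodromy around every $D_S'$, and it extends.

Apply \eqref{eq:Psisew}, and use \eqref{eq:ward} and \eqref{eq:cov} for the points of $S$ as in the derivation of \eqref{eq:key}. We find that the $(\alpha',\beta')$-component of $\Omega_t$ is
\[
\pm\sum_Eq^E\,\Psi''_{t''}\Big(\prod_j\big(1+dt''_j\,G_{-1}^{(j)}\big)\ \Big[\Big(1+\frac{dq}qG_0\Big)P_E\Omega'_\tau\Big]\otimes\bigotimes_{l\notin S}b_l\Big).
\]
Near a general point of $D'_S$ we have $q=u^{2r}$, where $u$ is a local equation of $D_S'$. By Lemma~\ref{lem:ground} there are no terms with $E<0$. A term with $E>0$ involves $u^{2rE}$ and $u^{2rE-1}du$, where $2rE$ is a positive integer. It is holomorphic and restricts to zero on $D_S'$. In the term with $E=0$ the operator $G_0$ vanishes, so there is no pole, and this term gives \eqref{eq:factor}.

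The form is therefore holomorphic outside a subset of codimension two, and by Hartogs' theorem it is holomorphic on $Y$. A holomorphic form with values in a flat unitary bundle on a compact K\"ahler manifold is closed.
\end{proof}

If a $d$-form $\omega$ has components $\omega_j$ in a flat orthonormal frame, we write $|\omega|^2=(\sqrt{-1})^{d^2}\sum_j\omega_j\wedge\overline{\omega_j}$. This is multiplicative for wedge products as in \eqref{eq:factor}. For $\lambda,\mu,\nu\in\cP$ and a sequence $\bi=(i_1,\dots,i_d)$ with entries in $\{1,\dots,k\}$, put
\begin{equation}\label{eq:I}
I_{\lambda\mu}^\nu(\bi)=\int_{\mathcal M_{0,d+3}}\big|\omega(u_\lambda,u_\mu,p_{i_1},\dots,p_{i_d};u_\nu)\big|^2 .
\end{equation}
The form $\omega$ has the top holomorphic degree $d$, so $I_{\lambda\mu}^\nu(\bi)\ge0$, with equality only if $\omega=0$. The integral is finite by Proposition~\ref{prop:extend}. It is symmetric in $\lambda,\mu$ and in the entries of $\bi$, since permuting the points changes $\omega$ at most by a sign. By (B4) for $\fh$, it vanishes unless
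\begin{equation}\label{eq:support}
\text{some $s_\kappa\in\sym_k$ occurs both in}\quad s_\lambda s_\mu\quad\text{and in}\quad s_\nu\prod_{l=1}^ds_{(m+1,1^{i_l-1})}.
\end{equation}

Let $B$ be the free $\RR[y_1,\dots,y_k]$-module with basis $\{\xi_\lambda\}_{\lambda\in\cP}$ and the commutative product
\[
\xi_\lambda\,\xi_\mu=\sum_{\nu\in\cP}\ \sum_{d\ge0}\frac1{d!}\sum_{i_1,\dots,i_d}I_{\lambda\mu}^\nu(i_1,\dots,i_d)\,y_{i_1}\cdots y_{i_d}\ \xi_\nu .
\]
By \eqref{eq:support} the sum is finite, and the product is graded with $\deg y_i=m+i$.

\begin{Proposition}\label{prop:assoc}
The algebra $B$ is associative.
\end{Proposition}

\begin{proof}
As in Gromov--Witten theory \cite{KM}, we use a relation between boundary divisors. Consider
\[
\omega=\omega(u_{\lambda^1},u_{\lambda^2},u_{\lambda^3},p_{i_1},\dots,p_{i_d};u_\nu).
\]
By Proposition~\ref{prop:extend}, $|\pi^*\omega|^2$ is a smooth closed $(d,d)$-form on the variety $Y$, which has dimension $d+1$. The fibers over two boundary points of the forgetful map to $\overline{\mathcal M}_{0,4}$ give the linear equivalence \cite{Keel}
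\begin{equation}\label{eq:keel}
\sum_{1,2\in S,\ 3\notin S}D_S\ \sim\sum_{2,3\in S,\ 1\notin S}D_S .
\end{equation}
So $|\pi^*\omega|^2$ has the same integral over the pullbacks of the two sides.

Let $S$ consist of $1$, $2$ and the points carrying $p_{i_l}$ for $l\in J$, where $J\subseteq\{1,\dots,d\}$. The factors of $D_S$ have dimensions $|J|$ and $d-|J|$. If $b'$ has charge $e$, then the two forms in \eqref{eq:factor} have degrees $|J|-e$ and $d-|J|+e$. Only $e=0$ can contribute. By Lemma~\ref{lem:ground} we then have $\beta'=\alpha'$. The $\fh$-labels of the points of $S$ all have last entry $0$, so by (B4) the same holds for $\beta'$. Hence $b'=u_\kappa$ for some $\kappa\in\cP$.

The terms of \eqref{eq:factor} are orthogonal, so the integral over $\pi^*D_S$ is
\[
\deg(\pi)\sum_{\kappa\in\cP}I_{\lambda^1\lambda^2}^\kappa(\bi_J)\ I_{\kappa\lambda^3}^\nu(\bi_{J^c}).
\]
Sum over $J$, multiply by $y_{i_1}\cdots y_{i_d}/(d!\deg\pi)$, and sum over $\bi$ and $d$. The result is the coefficient of $\xi_\nu$ in $(\xi_{\lambda^1}\xi_{\lambda^2})\xi_{\lambda^3}$. In the same way, the right side of \eqref{eq:keel} gives its coefficient in $\xi_{\lambda^1}(\xi_{\lambda^2}\xi_{\lambda^3})$.
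\end{proof}

It remains to verify (P1)--(P3). We begin with the terms where $d=0$, for which we drop $\bi$ from the notation.

\begin{Lemma}\label{lem:classical}
There are positive numbers $z_\lambda$, $\lambda\in\cP$, such that for $1\le j\le k$ we have $I_{\lambda,1^j}^\nu=z_\nu/(z_\lambda z_{1^j})$ if $\nu/\lambda$ is a vertical strip of size $j$, and $I_{\lambda,1^j}^\nu=0$ otherwise.
\end{Lemma}

\begin{proof}
The vanishing follows from (B4). The form $\omega=\omega(u_{\lambda^1},\dots,u_{\lambda^N};u_\nu)$ is closed of degree zero, so it is a flat map $\cV_\fg\to\cV_\fh$. Thus $K=\omega^*\omega$ is a flat self-adjoint endomorphism of $\cV_\fg$. By (B4), the labels that occur in a sewing decomposition of $\cV_\fg$ are partitions $\kappa\subseteq\nu$. By \eqref{eq:factor}, $\omega$ maps the summand $\kappa$ of $\cV_\fg$ to the summand $\kappa$ of $\cV_\fh$ by $\pm\omega'\otimes\omega''$. Hence $K$ acts on that summand as $K'\otimes K''$.

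If $\nu/\lambda$ is one box, then $\cV_\fg(\lambda,1;\nu)$ has rank one and $K$ is the scalar $I_{\lambda,1}^\nu$. In depth zero, $\omega(\psi)$ is the restriction of $\psi$ to $V_\fh(\lambda)\otimes V_\fh(1)$. So this scalar is positive by \eqref{eq:cyclic}. Repeated sewing gives a basis of $\cV_\fg(\lambda,1,\dots,1;\nu)$ indexed by the saturated chains from $\lambda$ to $\nu$. In this basis $K$ is diagonal, and its entries are the products of these scalars along the chains.

We claim that the product does not depend on the chain. Any two chains are connected by exchanges of consecutive boxes. So it is enough to consider $\cV_\fg(\lambda,1,1;\nu)$ when $\nu/\lambda$ consists of two boxes that can be added in either order. Their contents $a$ and $b$ satisfy
\begin{equation}\label{eq:contents}
2\le|a-b|\le k+m-2=r-3 .
\end{equation}
Suppose that $K$ has two different eigenvalues. An eigenspace is then a flat line subbundle over $\Conf_3$.

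If $\kappa/\lambda$ is a box of content $a$, then $\Delta(\kappa)-\Delta(\lambda)-\Delta(1)=a/r$. Put $\zeta=\exp(2\pi\sqrt{-1}/r)$. By (B1) and (B2), the monodromy of the line around $t_1=t_2$ is $\zeta^a$ or $\zeta^b$, and the same holds around $t_1=t_3$. Its monodromy around $t_2=t_3$ is $\zeta^{\pm1}$. The sum of these three loops is homologous to a full rotation, whose monodromy is $\zeta^{a+b}$. Hence one of $0$, $a-b$, $b-a$ is congruent to $\pm1$ modulo $r$. This contradicts \eqref{eq:contents} and proves the claim.

We can therefore choose $z_\lambda>0$, with $z_1=1$, such that $K=z_\nu/z_\lambda$ on every $\cV_\fg(\lambda,1,\dots,1;\nu)$. This settles $j=1$. For $j\ge2$, let $S$ consist of the $j$ points with label $1$, and take the summand $\kappa=1^j$, which has rank one. There $K'=z_{1^j}$ and $K''=I_{\lambda,1^j}^\nu$, and their product is $z_\nu/z_\lambda$.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
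For $1\le i\le k$ and $\lambda=(m,1^{i-1})$, we have $I_{\lambda,1}^\varnothing(i)>0$.
\end{Lemma}

\begin{proof}
Sewing through the label $(m,1^i)$ and using (B4), we find a non-zero block $\psi\in\cV_\fg(\lambda,1,\alpha^{(i)};0)_t$. In depth zero it is a non-zero invariant trilinear form. Put $w=f_k^{\,m-1}v_{\alpha^{(i)}}$. This is an extremal vector of weight $(0^{k-i},(-1)^{i-1},-m,-1)$, and $f_kw=0$. Let $v\in V_\fh(\lambda)\subset V_\fg(\lambda)$ be an extremal vector of weight $(0^{k-i},1^{i-1},m,0)$. A permutation matrix takes $v$, $\be_{k+1}$ and $w$ to non-zero multiples of $v_\lambda$, $\be_{i+1}$ and a lowest weight vector of $V_\fg(\alpha^{(i)})=V_\fg(m,1^i)^*$. So $\psi(v\otimes\be_{k+1}\otimes w)\ne0$ by \eqref{eq:cyclic}.

Now
\[
G_{-1}p_i=f_k[-1]w\otimes\vac+\sum_af_aw\otimes\theta_a^*[-1]\theta_k[0]\vac .
\]
The first two points carry the vacuum of $\cF$, so the second term contributes only in positive depth. Consider the coefficient of $dt_3$ in $\omega(u_\lambda,u_1,p_i;u_\varnothing)$, applied to $\psi$ and evaluated on $v\otimes\be_k\otimes v_{\beta^{(i)}}$. Up to sign, its part of depth zero is that of $\psi(v\otimes\be_k\otimes f_k[-1]w)$. By the Ward identity this is
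\[
\frac{\psi(f_kv\otimes\be_k\otimes w)}{t_3-t_1}+\frac{\psi(v\otimes\be_{k+1}\otimes w)}{t_3-t_2}
=\frac{(t_2-t_1)\,\psi(v\otimes\be_{k+1}\otimes w)}{(t_3-t_1)(t_3-t_2)} .
\]
Here the two numerators on the left add up to zero, by invariance and $f_kw=0$. The result is non-zero, so $\omega\ne0$.
\end{proof}

The main theorem now follows.

\begin{Theorem}\label{mainThm}
For all $1\le k\le n$ and all $\lambda,\mu,\nu\in\cP$, we have $g_{\lambda\mu}^\nu\in\NN[c_1,\dots,c_k]$. If $n-k\ge2$, there are positive constants $z_\lambda$ and $\gamma_i$ such that
\begin{equation}\label{eq:formula}
\frac{\partial^d g_{\lambda\mu}^\nu}{\partial c_{i_1}\cdots\partial c_{i_d}}(0)=\frac{z_\lambda z_\mu}{z_\nu\,\gamma_{i_1}\cdots\gamma_{i_d}}\int_{\mathcal M_{0,d+3}}\big|\omega(u_\lambda,u_\mu,p_{i_1},\dots,p_{i_d};u_\nu)\big|^2 .
\end{equation}
\end{Theorem}

\begin{proof}
The case $m\le1$ was treated in Section~\ref{sec:conj}. For $m\ge2$ we apply Proposition~\ref{prop:recog} to $B$, which is associative by Proposition~\ref{prop:assoc}, with the basis $\sigma_\lambda=z_\lambda\xi_\lambda$. By Lemma~\ref{lem:classical}, the terms with $d=0$ in (P1) and (P2) are as required.

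If $d\ge1$, the partition $\kappa$ in \eqref{eq:support} has $\kappa_1\ge m+1$. No such partition occurs in $e_js_\lambda$ when $\lambda_1<m$. This proves (P1).

For $\lambda=(m,\mu)$, the only such partition in $s_1s_\lambda$ is $\kappa=(m+1,\mu)$. Every partition that occurs in a product of two Schur polynomials dominates the union of their shapes. So $d\ge2$ would force $\kappa_1+\kappa_2\ge2m+2$, which is false. For $d=1$, the polynomial $s_\nu$ must occur in $s_{\kappa/(m+1,1^{i_1-1})}=s_{\mu/1^{i_1-1}}$, and hence $\nu\subseteq\mu$. This proves (P2).

Property (P3) is Lemma~\ref{lem:nonzero}. Comparing the structure constants of $B$ with those given by Proposition~\ref{prop:recog}, we obtain \eqref{eq:formula}. The coefficients of $g_{\lambda\mu}^\nu$ are integers, and \eqref{eq:formula} shows that they are non-negative.
\end{proof}

Together with \eqref{eq:onemore}, the theorem gives the following.

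\begin{Corollary}
Any product of Schur polynomials, each with at most $n-k+1$ columns, expands in the basis $\{s_\nu\}_{\nu\in\cP}$ of $A$ with coefficients in $\NN[c_1,\dots,c_k]$.
\end{Corollary}

For $k\ge2$ the bound on the number of columns is sharp, since $s_{m+2}=-c_2$. Our argument does not give a combinatorial rule for the coefficients.

\begin{Example}
Let $k=m=2$. Then $h_3=c_1$, $h_4=-c_2$ and $h_5=e_1h_4-e_2h_3=-c_2s_1-c_1s_{11}$. The Jacobi--Trudi formula gives
\[
s_{22}\,s_{22}=s_{44}=h_4^2-h_3h_5=c_2^2+c_1c_2\,s_1+c_1^2\,s_{11}.
\]
The first term is the one seen in quantum cohomology, where it counts a conic through three general points of $\mathrm{Gr}(2,4)$. By \eqref{eq:formula}, the three coefficients are positive multiples of the squared norms of the holomorphic $2$-forms
\[
\omega(u_{22},u_{22},p_2,p_2;u_\varnothing),\qquad\omega(u_{22},u_{22},p_1,p_2;u_1),\qquad\omega(u_{22},u_{22},p_1,p_1;u_{11})
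\]
on $\mathcal M_{0,5}$.
\end{Example}

\end{document}
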